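# Finite-Time No-Signaling in Steepest Entropy Ascent: A Nonlinear Quantum Dynamics of Composite Systems with a Light Cone and Global Relaxation to Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray and Beretta showed that, in the composite-system steepest-entropy-ascent (SEA) equation, a remote unitary operation leaves the instantaneous rate of change of a local state unaffected. We show that this property does not extend to finite times: their equation signals at second order. We then construct a different SEA equation, for an arbitrary finite-dimensional Hamiltonian, that is exactly no-signaling at all times and under all local quantum channels. It preserves positivity, conserves energy, and creates no correlations between non-interacting parts. It drives every state of non-extremal energy to Gibbs equilibrium. For finite-range interactions it also obeys a light-cone bound independent of system size. The construction uses quasi-local thermal generators whose energy current is monotone in the inverse temperature for every state.

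## 1. Introduction

Irreversibility enters quantum dynamics in two main ways. One can eliminate an environment and obtain a linear Gorini–Kossakowski–Lindblad–Sudarshan (GKLS) equation. Alternatively, one can postulate a nonlinear law under which an isolated system raises its entropy at constant energy. Steepest entropy ascent (SEA) [1,2] takes the second route. Causality is then no longer automatic and has to be proved.

The closest earlier work is that of Ray and Beretta [3]. They prove that the local perception operators (LPOs) of a subsystem are invariant under remote unitaries, and conclude that the composite SEA equation is no-signaling. The conclusion is restated in [4]. They also conjecture that the equation cannot build up correlations without interaction. Their invariance lemma is correct, but it controls only the first time derivative of the local state. We give two-qubit counterexamples to finite-time no-signaling and, for mutual information, to the conjecture.

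Our main result is an SEA law, Equation (10), with the following properties.

1. Non-interacting parts cannot signal at any time, whatever local Hamiltonians and channels are applied. Their mutual information and entanglement never increase.
2. For any Hamiltonian, interacting or not, energy is conserved and entropy is non-decreasing. Every initial state converges to the corresponding Gibbs state, provided no connected component has extremal energy.
3. On a lattice with finite-range interactions, an intervention at distance $d$ changes a local state by $O(e^{vt-d^\gamma})$ for every $0<\gamma<1$, uniformly in the system size.

To our knowledge, no earlier law combines these properties.

Section 2 defines no-signaling and reviews related work. Sections 3 and 4 construct the equation, and Section 5 proves no-signaling. Sections 6 and 7 treat the variational principle and the second law. Section 8 proves the light cone. Section 9 gives the counterexamples, and Section 10 concludes.

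## 2. Nonlinearity and Signaling at Finite Times

Gisin [5] showed that nonlinear evolution combined with the projection postulate permits signaling. Polchinski [6] and Czachor [7] obtained causal non-dissipative theories by letting local generators depend only on reduced states. Extending a nonlinear law consistently to composite systems remains a central difficulty [8].

We consider a finite set $\Lambda$ of finite-dimensional subsystems. We set $\hbar=k_B=1$, fix a unit of energy, and write $s(\rho)=-\operatorname{Tr}\rho\ln\rho$.

**Definition 1 (No-signaling).** Split $\Lambda$ into parts $A$ and $B$. A *local protocol* consists of a piecewise constant Hamiltonian $H_A(t)+H_B(t)$ and finitely many channels (completely positive, trace-preserving maps), each applied to $A$ or to $B$ at a chosen time. A law is *no-signaling* if, for every initial state and every $t\ge0$, the state $\rho_A(t)$ is independent of the choices made on $B$.

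For unitary operations this is the requirement of [3]. Ancillas and memories count as subsystems, and a measurement is a channel that writes its outcome into a memory. We do not apply the nonlinear law separately to remotely collapsed branches, since Gisin's argument would then apply.

For full-rank states, the simplest equation of [2,3], which we call the LPO equation, is

$$
\dot\rho=-i[H,\rho]+\sum_J\frac{2}{\tau_J}\{\Delta(M)^J_\rho,\rho_J\}\otimes\rho_{\bar J}. \tag{1}
$$

Here $(X)^J_\rho=\operatorname{Tr}_{\bar J}[(I_J\otimes\rho_{\bar J})X]$ is the LPO of $X$, and $\Delta$ subtracts the mean in $\rho_J$. Further, $(M)^J_\rho=(S)^J_\rho-\vartheta_J(H)^J_\rho$ with $S=-\ln\rho$. The multiplier $\vartheta_J$ is the symmetrized covariance of $(H)^J_\rho$ and $(S)^J_\rho$, divided by the variance of $(H)^J_\rho$.

At fixed $\rho$, changing $H_B$ does not change $\dot\rho_A$. It does change the dissipator of $B$, which moves $\rho$ non-unitarily. The LPOs of $A$ are not invariant under that motion, and this produces the signal computed in Section 9.

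Our construction draws on several existing ideas.

- State-dependent GKLS generators appear in Alicki and Messer [9].
- Fixing local temperatures by a zero-current condition is the self-consistent reservoir idea of Bolsterli, Rich and Visscher [10].
- The gradient structure of Davies generators [11] is due to Carlen and Maas [12] and to Mittnenzweig and Mielke [13].
- Quasi-local generators with exact Gibbs fixed points were constructed in [14,15].
- Time averaging is a known way to restore positivity to the Redfield equation [16].

The additional ingredient here is an averaging weight for which complete positivity, quasi-locality and monotonicity of the energy current hold together.

## 3. Local Thermal Generators and Local Temperatures

For $Y\subset\Lambda$, let $\mathbb E_YO=(I_Y/\dim\mathcal H_Y)\otimes\operatorname{Tr}_YO$. The coupling strength of two subsystems is

$$
v_{JK}=\|(1-\mathbb E_J)(1-\mathbb E_K)H\|.
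$$

The pairs with $v_{JK}>0$ form the interaction graph. Expanding $H$ in a product operator basis gives $H=\sum_CH_C$, where $C$ runs over the connected components.

For a nonempty set $R\subset\Lambda$, put $c_R=1$ if $|R|=1$, and otherwise

$$
c_R=\min\Big\{1,\ \min_{\emptyset\ne R'\subsetneq R}\ \max_{J\in R',\,K\in R\setminus R'}v_{JK}\Big\}.
$$

Thus $c_R>0$ exactly when $R$ is connected.

For each $R$, fix a basis of the operators on $\mathcal H_R$ consisting of Hermitian operators $X$ with $\|X\|\le1$. Decompose each into Bohr components, $X=\sum_\nu X_\nu$ with $[H,X_\nu]=\nu X_\nu$. Set $W_\nu=e^{-\nu^2/2}X_\nu$, so that $W_\nu^\dagger=W_{-\nu}$. Every expression bilinear in $W$ includes a sum over this basis.

For an integer $\ell\ge1$ and $|\beta|\le\ell$, define

$$
\mathcal L^\beta_{R\ell}(\rho)=\sum_{\nu,\nu'}n(\nu-\nu')\big[e^{-\beta\nu/2}W_\nu\rho-e^{\beta\nu/2}\rho W_\nu,\ W_{\nu'}^\dagger\big],
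\qquad n(x)=\frac1{\cosh(\ell x/2)}. \tag{2}
$$

We call this the *smooth* generator. Taking instead $n(x)=\delta_{x,0}$ gives the *secular* generator, which is of Davies type. Lemmas 1 and 2 and Theorems 1–3 hold for both choices.

Define the energy current $Q(\beta)=\operatorname{Tr}[H\mathcal L^\beta_{R\ell}(\rho)]$ and the matrix

$$
\alpha_\beta(\nu,\nu')=n(\nu-\nu')\big(e^{-\beta\nu/2}+e^{-\beta\nu'/2}\big). \tag{3}
$$

**Lemma 1.** *For $|\beta|\le\ell$, the matrix $\alpha_\beta$ is strictly positive definite and $\mathcal L^\beta_{R\ell}$ is a GKLS generator. For every state $\rho$,*

$$
\partial_\beta Q=-\frac12\sum_{\nu,\nu'}\nu\nu'\,\alpha_\beta(\nu,\nu')\operatorname{Tr}(W_\nu\rho W_{\nu'}^\dagger)\le0. \tag{4}
$$

*The inequality is strict if $W_\nu\rho\ne0$ for some $X$ and some $\nu\ne0$.*

*Proof.* In the secular case $\alpha_\beta$ is diagonal with positive entries. In the smooth case,

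$$
\alpha_\beta(\nu,\nu')=2e^{-\beta\nu/4}\,\frac{\cosh[\beta(\nu-\nu')/4]}{\cosh[\ell(\nu-\nu')/2]}\,e^{-\beta\nu'/4}.
$$

The middle factor has the classical Fourier transform (cf. [17])

$$
\int_{\mathbb R}\frac{\cosh(\beta x/4)}{\cosh(\ell x/2)}e^{-ixt}dx
=\frac{4\pi}{\ell}\,\frac{\cos(\pi\beta/4\ell)\cosh(\pi t/\ell)}{\cos(\pi\beta/2\ell)+\cosh(2\pi t/\ell)}>0. \tag{5}
$$

The functions $e^{i\nu t}$ are linearly independent, so $\alpha_\beta$ is strictly positive definite.

Expand the commutator in (2), and substitute $(\nu,\nu')\to(-\nu',-\nu)$ in the term $W_{\nu'}^\dagger\rho W_\nu$. This gives

$$
\mathcal L^\beta_{R\ell}(\rho)=\sum_{\nu,\nu'}\alpha_\beta(\nu,\nu')W_\nu\rho W_{\nu'}^\dagger-G\rho-\rho G^\dagger, \tag{6}
$$

where $G=\sum n(\nu-\nu')e^{-\beta\nu/2}W_{\nu'}^\dagger W_\nu$. The first term is completely positive, and (2) is traceless. Hence (6) has GKLS form.

Since $[W_{\nu'}^\dagger,H]=\nu'W_{\nu'}^\dagger$, the same substitution yields

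$$
Q(\beta)=\sum_{\nu,\nu'}n(\nu-\nu')\big(\nu'e^{-\beta\nu/2}+\nu e^{-\beta\nu'/2}\big)\operatorname{Tr}(W_\nu\rho W_{\nu'}^\dagger). \tag{7}
$$

Differentiation gives the formula in (4). The sum there pairs $\alpha_\beta$ with the Gram matrix of the operators $\nu W_\nu\sqrt\rho$, which proves both sign statements. ∎

Monotonicity lets us select a temperature at which no energy flows. Define the rate factor

$$
\kappa_{R\ell}(\rho)=\max\Big\{0,\ \min\big\{c_R,\ Q(-\ell),\ -Q(\ell),\ \min_{|\beta|\le\ell}(-\partial_\beta Q)\big\}\Big\}\in[0,1]. \tag{8}
$$

We call $(R,\ell)$ *active* if $\kappa_{R\ell}>0$. In that case $Q$ has exactly one zero $\beta_{R\ell}(\rho)\in(-\ell,\ell)$, the local non-equilibrium inverse temperature. For inactive pairs we set $\beta_{R\ell}=0$.

Write $\|f\|_*=\max_{|\beta|\le\ell}\max\{\|f(\beta)\|,\|\partial_\beta f(\beta)\|\}$.

**Lemma 2.** *Let two currents $Q,\tilde Q$ with the same $c_R$ determine $(\kappa,\beta)$ and $(\tilde\kappa,\tilde\beta)$. For any $C^1$ function $f$ with values in a normed space,*

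$$
\|\kappa f(\beta)-\tilde\kappa f(\tilde\beta)\|\le2\|f\|_*\|Q-\tilde Q\|_*. \tag{9}
$$

*Proof.* By (8), $|\kappa-\tilde\kappa|\le\|Q-\tilde Q\|_*$. Suppose $\kappa\ge\tilde\kappa$. If $\tilde\kappa>0$, the slope bound in (8) gives

$$
\tilde\kappa|\beta-\tilde\beta|\le|Q(\tilde\beta)|=|Q(\tilde\beta)-\tilde Q(\tilde\beta)|\le\|Q-\tilde Q\|_*.
$$

Now write the difference as $(\kappa-\tilde\kappa)f(\beta)+\tilde\kappa[f(\beta)-f(\tilde\beta)]$. ∎

## 4. The Structure of the Equation of Motion

Fix rates $w_\ell>0$ with $w_\ell=O(\exp(-e^\ell))$. Any finite number of them may be chosen freely, and they play the role of inverse relaxation times. The equation of motion is

$$
\boxed{\ \dot\rho=-i[H,\rho]+\sum_{\ell\ge1}w_\ell\sum_{1\le|R|\le\ell}\kappa_{R\ell}(\rho)\,\mathcal L_{R\ell}^{\beta_{R\ell}(\rho)}(\rho).\ } \tag{10}
$$

We first check that it is well posed on all density operators. Definition (8) and Lemma 2 make sense for every Hermitian $\rho$. For fixed $H$ we have $\|\mathcal L_{R\ell}\|_*\le Ce^{C\ell}$, and $Q$ is linear in $\rho$. The right-hand side of (10) is therefore locally Lipschitz and grows at most linearly. A unique solution exists for all $t\ge0$.

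Along this solution, (10) is a linear GKLS equation with a continuous time-dependent generator. Its propagator is a channel, so trace and positivity are preserved.

Full rank is also preserved. Write the total generator as a completely positive map plus $\rho\mapsto-G(t)\rho-\rho G(t)^\dagger$. Duhamel's formula gives $\rho(t)\ge K(t)\rho(0)K(t)^\dagger$, where $\dot K=-GK$ and $K(0)=I$. The operator $K(t)$ is invertible.

## 5. No-Signaling Between Non-Interacting Parts

**Theorem 1.** *Under any local protocol, the solution of (10) satisfies*

$$
\rho(t)=\big(\Phi_A^{t,t'}\otimes\Phi_B^{t,t'}\big)\rho(t'),\qquad t\ge t'\ge0. \tag{11}
$$

*The channel $\Phi_A^{t,t'}$ is determined by $\rho_A(t')$ and the protocol on $A$, and likewise for $B$. Hence (10) is no-signaling. Product states remain product and separable states remain separable. Neither the mutual information nor any entanglement monotone between $A$ and $B$ can increase.*

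*Proof.* Let $H=H_A+H_B$. If $R$ meets both parts, then $c_R=0$ and its term vanishes.

If $R\subset A$, the Bohr components of $X$ with respect to $H$ are those with respect to $H_A$. Thus $\mathcal L^\beta_{R\ell}$ acts only on $A$. By (7), $Q$ depends only on $H_A$ and $\rho_A$, and $c_R$ depends only on $H_A$. The same holds for $B$, so (10) takes the form

$$
\dot\rho=\big(\mathcal G_A[H_A,\rho_A]\otimes\mathrm{id}+\mathrm{id}\otimes\mathcal G_B[H_B,\rho_B]\big)\rho
$$

with GKLS generators $\mathcal G_A$ and $\mathcal G_B$.

Tracing over $B$ removes the second term and leaves Equation (10) for $A$ alone. A channel on $B$ does not change $\rho_A$. By uniqueness, $\rho_A(t)$ is determined by its initial value and the protocol on $A$, and so is $\mathcal G_A(t)$. The same argument applies to $B$.

Propagating the two generators and inserting the local channels gives (11). The remaining claims follow from (11) and data processing. ∎

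*Remark.* When no subsystems interact, one can obtain (11) while keeping the original single-system SEA equation [1]. Write that equation as $\dot\sigma_J=-i[H_J,\sigma_J]+\{D_J,\sigma_J\}$, where $D_J=D_J(\sigma_J)$ and $\operatorname{Tr}\sigma_JD_J=0$. Set $P_J=\|D_J\|I-D_J\ge0$. On any interval where the solutions $\sigma_J(t)$ with $\sigma_J(0)=\rho_J(0)$ exist and $D_J$ is continuous, consider

$$
\dot\rho=-i[H,\rho]+\sum_J\big(2\sigma_J\otimes\operatorname{Tr}_J(P_J\rho)-\{P_J,\rho\}\big).
$$

Each summand is a GKLS generator on $J$. The linear equation for the marginal $\rho_J$ is solved by $\sigma_J$, so $\rho_J=\sigma_J$ and (11) follows.

## 6. The SEA Variational Principle

Let $\rho$ have full rank, fix an active pair $(R,\ell)$, and put $\beta=\beta_{R\ell}(\rho)$. We use the inner product $(Y|Z)=\operatorname{Tr}YZ$ on Hermitian operators and the Massieu operator $M=-\ln\rho-\beta H$.

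Integrating the derivative of $u\mapsto e^{\beta\nu(u-1/2)}\rho^uW_\nu\rho^{1-u}$ gives the chain rule of [12,13]:

$$
e^{-\beta\nu/2}W_\nu\rho-e^{\beta\nu/2}\rho W_\nu=\int_0^1e^{\beta\nu(u-1/2)}\rho^u[M,W_\nu]\rho^{1-u}du.
$$

Hence $\mathcal L^\beta_{R\ell}(\rho)=\mathbb KM$, where

$$
\mathbb KY=\sum_{\nu,\nu'}n(\nu-\nu')\int_0^1e^{\beta\nu(u-1/2)}\big[\rho^u[Y,W_\nu]\rho^{1-u},\,W_{\nu'}^\dagger\big]du. \tag{12}
$$

The substitution $(\nu,\nu',u)\to(-\nu,-\nu',1-u)$ shows that $\mathbb K$ preserves Hermiticity. Thus $(Y|\mathbb KY)$ equals its real part:

$$
(Y|\mathbb KY)=\frac12\int_0^1\sum_{\nu,\nu'}\alpha_{(1-2u)\beta}(\nu,\nu')\operatorname{Tr}\big([Y,W_{\nu'}]^\dagger\rho^u[Y,W_\nu]\rho^{1-u}\big)du. \tag{13}
$$

The traces form a Gram matrix, and $|(1-2u)\beta|\le\ell$. By Lemma 1, (13) is non-negative and vanishes exactly when $Y$ commutes with every $W_\nu$.

Let $\mathbb S$ be the symmetric part of $\mathbb K$. Put $Z=(\mathbb K-\mathbb S)M$, so that $(M|Z)=0$, and define

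$$
\mathbb G=\mathbb T\,\mathbb S\,\mathbb T^{\mathsf T},\qquad \mathbb TY=Y+Z\,\frac{(M|Y)}{(M|\mathbb SM)}. \tag{14}
$$

If the denominator vanishes, then $\mathbb KM=\mathbb SM=0$ and we take $\mathbb T=1$. The operator $\mathbb G$ is symmetric and positive semidefinite, and its range consists of traceless operators. Since $\mathbb T^{\mathsf T}M=M$, we have $\mathbb GM=\mathbb SM+Z=\mathbb KM$.

**Theorem 2.** *At a full-rank state, each active term of (10) is the unique maximizer of*

$$
(-\ln\rho\,|V)-\frac{(V|\mathbb G^{-1}V)}{2w_\ell\kappa_{R\ell}}
\quad\text{over } V\in\operatorname{Ran}\mathbb G\text{ with }(H|V)=0. \tag{15}
$$

*It is therefore the direction of steepest entropy ascent at fixed energy in the metric $\mathbb G^{-1}$.*

*Proof.* On the constraint set, $(-\ln\rho|V)=(M|V)$. After this replacement the objective is strictly concave, with unconstrained maximizer $V=w_\ell\kappa_{R\ell}\mathbb GM$. This is the term in (10). It satisfies the constraint because $Q(\beta_{R\ell})=0$. ∎

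In the secular case, $(Y'|\mathbb KY)$ is a real-valued sum of Hermitian forms, so $\mathbb K$ is symmetric. Then $\mathbb G=\mathbb K$, and the metric is that of [12,13]. In the smooth case the metric also depends on the direction of $M$, and we claim no continuity for it at equilibrium.

## 7. Strong Compatibility with the Second Law

**Theorem 3.** *Let $H=\sum_CH_C$ be time independent. Along every solution of (10), each $e_C=\operatorname{Tr}\rho H_C$ is constant and $s(\rho)$ is non-decreasing.*

*Suppose that each $e_C$ lies strictly between the extreme eigenvalues of $H_C$. Then $\rho(t)$ has full rank for all $t>0$, and*

$$
\lim_{t\to\infty}\rho(t)=\omega:=\bigotimes_C\frac{e^{-\beta_CH_C}}{\operatorname{Tr}e^{-\beta_CH_C}}, \tag{16}
$$

*where $\beta_C\in\mathbb R$ is fixed by $e_C$. The state $\omega$ is Lyapunov stable, and there is no other equilibrium or limit cycle with these energies.*

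*Proof.* An active term acts within one component and has $Q(\beta_{R\ell})=0$. It therefore conserves every $e_C$. For full-rank $\rho$, (13) gives

$$
\frac{ds}{dt}=\sum_{R,\ell}w_\ell\kappa_{R\ell}\,(M_{R\ell}|\mathbb K_{R\ell}M_{R\ell})\ge0. \tag{17}
$$

Monotonicity extends to singular states by continuous dependence on the initial state.

Let $\Sigma$ be the compact invariant set of states with the given non-extremal energies.

*Step 1: every component is active on $\Sigma$.* Fix $\rho\in\Sigma$ and take $R=C$. There is an eigenvector $\varphi$ of $H_C$ below the top level with $\langle\varphi|\rho_C|\varphi\rangle>0$. If $\psi$ is a top eigenvector, then $|\psi\rangle\langle\varphi|$ is a linear combination of the $W_\nu$ with one frequency $\nu>0$. Hence $m_\nu:=\operatorname{Tr}(W_\nu\rho W_\nu^\dagger)>0$ for that frequency. Similarly, $m_\nu>0$ for some $\nu<0$.

By Lemma 1, $\partial_\beta Q<0$ on $[-\ell,\ell]$. The secular current $2\sum_\nu\nu e^{-\beta\nu/2}m_\nu$ is positive at $-b$ and negative at $b$ for large $b$. By (7), the smooth current converges to it at these two points as $\ell\to\infty$. Monotonicity gives $Q(-\ell)>0>Q(\ell)$ for large $\ell$. Since $c_C>0$, the pair $(C,\ell)$ is active for all large $\ell$.

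*Step 2: solutions in $\Sigma$ have full rank for $t>0$.* Suppose $\rho(t)\psi=0$ at some $t>0$. The non-negative function $\langle\psi|\rho(\cdot)|\psi\rangle$ has an interior minimum at $t$, so its derivative vanishes. By (6),

$$
\sum_{R,\ell}w_\ell\kappa_{R\ell}\sum_{\nu,\nu'}\alpha_{\beta_{R\ell}}(\nu,\nu')\langle\psi|W_\nu\rho W_{\nu'}^\dagger|\psi\rangle=0.
$$

Strict positive definiteness forces $\rho W_\nu^\dagger\psi=0$ for every active term. By Step 1, $\ker\rho(t)$ is invariant under all operators on each $\mathcal H_C$, and hence under all operators. It must be $\{0\}$.

*Step 3: only $\omega$ produces no entropy.* Let (17) vanish at a full-rank $\rho\in\Sigma$. By (13) and Step 1, for each $C$ there is a number $\beta_C$ such that $\ln\rho+\beta_CH$ commutes with all operators on $\mathcal H_C$. Then $\ln\rho+\sum_C\beta_CH_C$ commutes with all operators and is a scalar. The Gibbs energy is strictly monotone in $\beta_C$, so $\rho=\omega$.

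*Step 4: convergence.* The set of limit points of a trajectory is nonempty and forward invariant, and the entropy is constant on it. By Step 2 it contains a full-rank state, and by Step 3 that state is $\omega$.

For every solution, the relative entropy

$$
D(\rho\|\omega)=-s(\rho)+\sum_C\beta_C\operatorname{Tr}\rho H_C+\text{const}
$$

is continuous in $\rho$ and non-increasing in time. Along our trajectory it therefore tends to zero. Pinsker's inequality, $\|\rho-\omega\|_1^2\le2D(\rho\|\omega)$, gives both convergence and stability. ∎

The single-subsystem terms already enforce the zeroth law. If the terms at $J$ and $K$ are active and produce no entropy, then $(1-\mathbb E_J)(\ln\rho+\beta_JH)=0$, and likewise for $K$. Applying the other projection and subtracting gives $(\beta_J-\beta_K)v_{JK}=0$. The larger sets $R$ handle states at which single-subsystem terms are inactive.

## 8. A Light Cone for Interacting Subsystems

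We now use the smooth generator. Let $\Lambda\subset\mathbb Z^D$, with local dimensions at most $d_0$. Call $H=\sum_Zh_Z$ *admissible* if $h_Z$ acts on $Z$, $\|h_Z\|\le h$, and $h_Z=0$ whenever $\operatorname{diam}Z>r_0$. The terms need not commute.

**Theorem 4.** *Let $\rho(t)$ and $\tilde\rho(t)$ solve (10) with piecewise constant admissible Hamiltonians. Suppose that the terms $h_Z(t)$ disjoint from a region $B$ coincide, and that $\operatorname{Tr}_B\rho(0)=\operatorname{Tr}_B\tilde\rho(0)$. Each evolution may be interrupted by any finite number of channels on $B$. Then, for $0<\gamma<1$ and every region $A$ disjoint from $B$,*

$$
\|\rho_A(t)-\tilde\rho_A(t)\|_1\le2|A|\,(e^{vt}-1)\,e^{-d(A,B)^\gamma}. \tag{18}
$$

*The constant $v$ depends only on $\gamma,D,d_0,r_0,h$ and the rates $w_\ell$.*

A bound for linear GKLS dynamics, such as [18], does not suffice here. An intervention also changes the local temperatures and rates, and these feed back into the state. We control this feedback with an oscillation seminorm of the kind used in [19].

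### 8.1. Locality of the Generators

Set $F(r)=e^{-r^\gamma}$. Then $F(r)F(r')\le F(r+r')$ and $\sum_yF(|x-y|)\le C$. Throughout, $C$ denotes constants depending only on the parameters listed in the theorem. The symbol $C_\ell$ denotes constants of the form $\exp(C\ell^p)$, with $p$ depending only on those parameters. Thus $\sum_\ell w_\ell C_\ell<\infty$.

Only terms $j=(R,\ell)$ with $\operatorname{diam}R\le(\ell-1)r_0$ can be active, and we discard the others. Choose a base site $x_j\in R$. There are at most $C_\ell$ terms with a given base site and scale $\ell$, each with at most $C_\ell$ basis operators. Define

$$
\delta_y(O)=\|O-\mathbb E_yO\|,\qquad N_j(O)=\sum_yF(|y-x_j|)^3\,\delta_y(O).
$$

Two Hamiltonians *agree within $r$ of $x_j$* if their terms coincide on every $Z$ containing a site at distance less than $r$ from $x_j$.

We use the Lieb–Robinson bound [20,21] in the following standard form. If two admissible Hamiltonians differ only in terms at distance at least $r'$ from $R$, their Heisenberg evolutions of an operator $X$ on $R$ satisfy

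$$
\|X(t)-\tilde X(t)\|\le C|R|\,\|X\|\,e^{v_0|t|-r'},
$$

where $v_0\ge1$ depends only on $D,r_0,h$. For a basis operator the left side is also at most 2. Agreement within $r$ of $x_j$ therefore implies

$$
\|X(t)-\tilde X(t)\|\le C_\ell\,e^{\epsilon(v_0|t|-r)},\qquad \epsilon=\frac1{2v_0\ell}. \tag{19}
$$

**Lemma 3.** *If admissible Hamiltonians $H$ and $\tilde H$ agree within $r$ of $x_j$, then*

$$
\|\mathcal L_j^\dagger O\|_*\le C_\ell N_j(O),\qquad
\|(\mathcal L_j-\tilde{\mathcal L}_j)^\dagger O\|_*\le C_\ell F(r)^3N_j(O). \tag{20}
$$

*Proof.* Define

$$
W^\beta(t)=\sum_\nu e^{i\nu t-\beta\nu/2}W_\nu=\int\frac{e^{-(z-i\beta/2)^2/2}}{\sqrt{2\pi}}X(t+z)\,dz.
$$

By (5) at $\beta=0$, we have $n(x)=\int p_\ell(t)e^{ixt}dt$ with $p_\ell(t)=[\ell\cosh(\pi t/\ell)]^{-1}$. Hence

$$
\mathcal L_j^{\beta\dagger}O=\int p_\ell(t)\Big([W^0(t),O]\,W^\beta(t)-W^{-\beta}(t)\,[W^0(t),O]\Big)dt. \tag{21}
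$$

For an operator $Y$, let $\eta_Y(m)$ be its norm distance from the operators supported at distance less than $m$ from $x_j$. Order the sites $y_1,y_2,\dots$ by increasing distance from $x_j$. Up to a scalar,

$$
O=\sum_k\mathbb E_{y_1}\cdots\mathbb E_{y_{k-1}}(1-\mathbb E_{y_k})O.
$$

The $k$-th summand has norm at most $\delta_{y_k}(O)$ and acts trivially on all closer sites. It follows that

$$
\|[Y,O]\|\le2\sum_y\eta_Y(|y-x_j|)\,\delta_y(O). \tag{22}
$$

Compare $H$ with its truncation to a ball and apply (19). This gives $\eta_{X(t)}(m)\le C_\ell e^{\epsilon(v_0|t|-m)}$, a bound that holds trivially if the ball does not contain $R$. The same holds for $\tilde X(t)$. Taking the geometric mean with (19) yields

$$
\eta_{X(t)-\tilde X(t)}(m)\le C_\ell\,e^{\epsilon v_0|t|}e^{-\epsilon(r+m)/2}.
$$

The Gaussian integral transfers these bounds and (19) to $W^\beta(t)$ and $\partial_\beta W^\beta(t)$, at the cost of a factor $C_\ell$.

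Insert them into (21) using (22). For the difference, replace one factor at a time. The integrand grows at most as $e^{2\epsilon v_0|t|}=e^{|t|/\ell}$, whose integral against $p_\ell$ is bounded. Finally, $e^{-\epsilon m/2}\le C_\ell F(m)^3$, because $\sup_m(3m^\gamma-\epsilon m/2)\le C\ell^{\gamma/(1-\gamma)}$. This proves (20). ∎

The current is $Q_j=\operatorname{Tr}\rho q_j$, with $q_j=\mathcal L_j^{\beta\dagger}H$. We have $N_j(H)\le C$ and $N_j(H-\tilde H)\le CF(r)^2$, so Lemma 3 gives

$$
\|q_j\|_*\le C_\ell,\qquad\|q_j-\tilde q_j\|_*\le C_\ell F(r)^2. \tag{23}
$$

For $y\notin R$, delete from $H$ all terms containing $y$. The resulting $\tilde q_j$ acts trivially on $y$. Hence

$$
\delta_y(\partial_\beta^kq_j)\le C_\ell F(|y-x_j|)^2,\qquad k=0,1. \tag{24}
$$

For $y\in R$, this follows from the first bound in (23).

### 8.2. Propagation with Prescribed Coefficients

A *frozen generator* is a linear map $\mathcal G=-i[H,\cdot]+\sum_jw_\ell\kappa_j\mathcal L_j^{\beta_j}$ with admissible $H$ and prescribed numbers $\kappa_j\in[0,1]$ and $|\beta_j|\le\ell$.

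For $Y\subset\Lambda$, form $\mathcal G^Y$ as follows. Delete the $h_Z$ that meet $Y$ wherever $H$ occurs, and drop the terms with $d(x_j,Y)\le\ell r_0$. The result is a frozen generator that acts trivially on $Y$. It satisfies

$$
\|(\mathcal G-\mathcal G^Y)^\dagger O\|\le C\sum_yF(d(y,Y))^2\,\delta_y(O). \tag{25}
$$

For the Hamiltonian part, this follows from $\|[h_Z,O]\|\le2h\sum_{y\in Z}\delta_y(O)$. By (20), each dissipative term contributes at most $w_\ell C_\ell F(d(x_j,Y))^3N_j(O)$. This includes the dropped terms, for which $F(d(x_j,Y))^{-3}\le C_\ell$. Summing over $j$ and using $F(d(x,Y))F(|x-y|)\le F(d(y,Y))$ proves (25).

Put

$$
u(y)=F(d(y,B)),\qquad\|O\|_u=\sum_yu(y)\,\delta_y(O).
$$

Let $O(s)$ solve $-\dot O=\mathcal G_s^\dagger O$ with $O(t)=O$, for time-dependent frozen generators. The map $\mathcal G_s^{\{x\}\dagger}$ commutes with $\mathbb E_x$ and generates operator-norm contractions. Duhamel's formula for $(1-\mathbb E_x)O(s)$, together with (25), gives

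$$
\delta_x(O(s))\le\delta_x(O)+C\int_s^t\sum_yF(|x-y|)^2\delta_y(O(s'))\,ds'.
$$

Multiply by $u(x)$, sum over $x$, and use $u(x)F(|x-y|)\le u(y)$. Grönwall's inequality yields

$$
\|O(s)\|_u\le e^{C(t-s)}\|O\|_u. \tag{26}
$$

### 8.3. Control of the Nonlinear Feedback

*Proof of Theorem 4.* Define

$$
\Gamma(t)=\sup\big\{|\operatorname{Tr}O(\rho(t)-\tilde\rho(t))|:\ O\text{ acts trivially on }B,\ \|O\|_u\le1\big\}.
$$

The seminorm vanishes only on scalars, so $\Gamma$ is finite. It is continuous, is unaffected by channels on $B$, and satisfies $\Gamma(0)=0$.

Let $\mathcal G_s$ and $\tilde{\mathcal G}_s$ be the frozen generators along the two solutions. Their truncations $\mathcal G_s^B$ and $\tilde{\mathcal G}_s^B$ contain the same Hamiltonian $H^B$. Each retained term has $d(R,B)>r_0$, so its $c_R$ is the same for both solutions.

For such a term, (23) shows that both current operators lie within $C_\ell u(x_j)$ of the operator $q_j^B$ built from $H^B$. That operator acts trivially on $B$. By (24), $\|\partial_\beta^kq_j^B\|_u\le C_\ell u(x_j)$ for $k=0,1$. Therefore

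$$
\|Q_j-\tilde Q_j\|_*\le C_\ell\,u(x_j)\,(1+\Gamma(s)).
$$

Lemmas 2 and 3 now give

$$
\|(\mathcal G_s^B-\tilde{\mathcal G}_s^B)^\dagger O\|\le(1+\Gamma(s))\sum_jw_\ell C_\ell\,u(x_j)N_j(O)\le C(1+\Gamma(s))\|O\|_u. \tag{27}
$$

Take $O$ trivial on $B$ with $\|O\|_u\le1$, and evolve it backwards from time $t$ with $\mathcal G_s^B$. It remains trivial on $B$, so the channels cause no jumps in $\operatorname{Tr}O(s)(\rho-\tilde\rho)$. Between them,

$$
\frac d{ds}\operatorname{Tr}O(s)(\rho-\tilde\rho)=\operatorname{Tr}\rho\,(\mathcal G-\mathcal G^B)^\dagger O(s)-\operatorname{Tr}\tilde\rho\,(\tilde{\mathcal G}-\tilde{\mathcal G}^B)^\dagger O(s)+\operatorname{Tr}\tilde\rho\,(\mathcal G^B-\tilde{\mathcal G}^B)^\dagger O(s).
$$

By (25)–(27),

$$
\Gamma(t)\le g(t):=C\int_0^te^{C(t-s)}(1+\Gamma(s))\,ds.
$$

Since $\dot g\le2Cg+C$, we obtain $\Gamma(t)\le e^{2Ct}-1$. An operator on $A$ of norm at most one has $\|O\|_u\le2|A|F(d(A,B))$. This proves (18) with $v=2C$. ∎

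## 9. Two Non-Interacting Qubits Under the LPO Equation

We return to Equation (1), with constant $\tau_A$ and $\tau_B$, and show that it has neither of the first two properties listed in the Introduction.

### 9.1. A Signal at Second Order

Consider the separable states

$$
\rho=\tfrac14\big[(I+a\sigma_z)\otimes(I+b\sigma_z)+c\,\sigma_z\otimes\sigma_z\big]. \tag{28}
$$

Let $H_A=\sigma_x$, and let Bob choose $H_B=\sigma_x$ or $H_B=\sigma_z$. The dissipator in (1) is covariant under the local unitaries $e^{-iHt}$. In the interaction picture the state therefore evolves by the dissipator alone.

Direct evaluation gives $(S)^A_\rho=\text{const}-f(a,b)\sigma_z$ and $(S)^B_\rho=\text{const}-f(b,a)\sigma_z$, where

$$
f(a,b)=\sum_{k=\pm1}\frac{1+kb}{2}\operatorname{artanh}\Big(a+\frac{kc}{1+kb}\Big). \tag{29}
$$

For the local Hamiltonian $\sigma_x$, the covariance with $(S)^J_\rho$ vanishes, so $\vartheta_J=0$. For $\sigma_z$, the operator $(S)^J_\rho$ is a combination of $I$ and the local Hamiltonian, so $\Delta(M)^J_\rho=0$.

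Since $\{\sigma_z-aI,\rho_A\}=(1-a^2)\sigma_z$, the family (28) is invariant, with $\dot c=0$ and

$$
\dot a=-\frac4{\tau_A}(1-a^2)f(a,b),\qquad
\dot b=\begin{cases}-\dfrac4{\tau_B}(1-b^2)f(b,a),&H_B=\sigma_x,\\[1ex]0,&H_B=\sigma_z.\end{cases} \tag{30}
$$

Start from $(a,b,c)=(0,\frac12,\frac14)$, which is the full-rank state $\frac1{16}\operatorname{diag}(7,1,5,3)$. Then

$$
f(\tfrac12,0)=\tfrac14\ln\tfrac{35}3,\qquad
\partial_bf(0,\tfrac12)=\tfrac12\sum_{y\in\{1/6,\,1/2\}}\Big(\operatorname{artanh}y-\frac y{1-y^2}\Big)=\tfrac14\ln\tfrac{21}5-\tfrac{44}{105}.
$$

The last number is negative because $\operatorname{artanh}y<y/(1-y^2)$ on $(0,1)$.

Bob's two choices give the same $\dot a(0)$, in agreement with [3]. They give different values of $\ddot a(0)$, and

$$
a_{\sigma_x}(t)-a_{\sigma_z}(t)=\frac32\ln\frac{35}3\Big(\frac14\ln\frac{21}5-\frac{44}{105}\Big)\frac{t^2}{\tau_A\tau_B}+O(t^3). \tag{31}
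$$

The numerical coefficient is approximately $-0.222$. The modulus of (31) is the trace-norm distance between Alice's two states, so Equation (1) signals.

Bob can produce the same signal by keeping $H_B=\sigma_z$ and deciding whether to apply a Hadamard gate at $t=0$. Applying the gate is equivalent, by a change of basis on $B$, to choosing $H_B=\sigma_x$. The violation thus occurs within the class of operations considered in [3].

### 9.2. Growth of Mutual Information

Take $H_B=\sigma_z$, $b=\frac12$ and $c=\frac14$. We have $\partial_as(\rho)=-f(a,b)$ and $\partial_as(\rho_A)=-\operatorname{artanh}a$, so

$$
\frac d{dt}I(A{:}B)=\frac4{\tau_A}(1-a^2)\,f(a,\tfrac12)\,\big[\operatorname{artanh}a-f(a,\tfrac12)\big]. \tag{32}
$$

The function $f(a,\frac12)$ is strictly increasing. It equals $\frac18\ln\frac{343}{375}<0$ at $a=0$ and $\frac14\ln2>0$ at $a=\frac16$. Just above its zero we have $0<f<\operatorname{artanh}a$, and (32) is positive. Mutual information therefore grows without interaction.

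### 9.3. Persistence of Correlations

Consider any bipartite law $\dot\rho=-i[H_A+H_B,\rho]+V_A\otimes\rho_B+\rho_A\otimes V_B$ with traceless $V_A$ and $V_B$. This covers every choice of local dissipation operators in [3]. Differentiating $\chi=\rho-\rho_A\otimes\rho_B$ gives

$$
\dot\chi=-i[H_A+H_B,\chi]. \tag{33}
$$

Thus $\|\chi\|_1$ is conserved. No correlated state can converge to a product Gibbs state, whatever local metrics and relaxation times are used. A result such as Theorem 3 therefore requires a different structure for the dissipator.

## 10. Conclusions

Invariance of local perception operators protects a subsystem from remote control only to first order in time. Equation (10) protects it at all times and against all local channels. The same equation conserves energy, obeys an SEA variational principle, and relaxes globally to the Gibbs state of the interacting Hamiltonian. In its smooth form it also confines signals to an almost linear light cone.

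Several limitations remain. We have treated finite-dimensional subsystems, with energy as the only prescribed charge. The convergence proof gives no rate uniform in system size. Measurements are described by local channels, as in Definition 1.

Unlike Equation (1), our law does not keep pure states pure. For entangled pure states this is unavoidable once local states dissipate autonomously, as Gheorghiu-Svirschevski observed [22]. Extensions to non-commuting charges and quantitative relaxation rates are left open.
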